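\documentclass[twocolumn,twoside]{IEEEtran}
\usepackage{amsmath,amssymb}
\usepackage[noadjust]{cite}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\eqdef}{\triangleq}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Ent}{\mathsf{H}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\oc}{\overline{c}}
\newcommand{\ox}{\overline{x}}
\newcommand{\oy}{\overline{y}}
\newcommand{\oz}{\overline{z}}
\newcommand{\Rav}{R^{\mathrm{av}}}
\DeclareMathOperator{\gl}{GL}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\rank}{rank}
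\DeclareMathOperator{\E}{E}

\begin{document}

\title{\textbf{A Short Proof of the Rate Bound for the\\
Generalized Covering Radii of Linear Codes}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The generalized covering radii of a linear code determine how many
stored symbols a database must read to answer a batch of linear
queries. Elimelech, Firer, and Schwartz bounded the minimal rate of
binary linear codes with a given second covering radius. Li,
Shangguan, and Wei later showed that linear codes attain the
ball-covering bound for every order and every finite field. We give a
short proof of the latter theorem and deduce the former. The proof
uses no variance estimate, no type classes, and no iterated
augmentation of the code. Jensen's inequality and the law of large
numbers bound the average distance to a random code, and a single
averaging step turns average distance into covering radius.
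\end{abstract}

\begin{IEEEkeywords}
Linear codes, generalized covering radius, ball-covering bound,
extended direct sum
\end{IEEEkeywords}

\section{Introduction}
\label{sec:intro}

\IEEEPARstart{A}{ server} that answers linear queries can read less
data by storing more. Suppose it stores the linear combinations of its
items given by the columns of a parity-check matrix of a code $C$.
The worst-case number of stored symbols needed to answer $t$ queries
together is the $t$-th generalized covering radius $R_t(C)$, introduced
by Elimelech, Firer, and Schwartz~\cite{EFS}. The rate of $C$ is the
fraction of the storage spent on overhead. One therefore asks for
$\kappa_t(\rho,q)$, the least asymptotic rate of linear codes over
$\F_q$ with $R_t(C)\leq\rho n$, where $n$ is the length.

The case $t=1$ is classical~\cite{CF,CHLL}. The main theorem
of~\cite{EFS}, Theorem~22 there, states that
\begin{equation}
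\label{eq:efs}
\kappa_2(\rho,2)\leq
\begin{cases}
1-(4H_4(\rho)-f(\rho)) & 0<\rho<\frac34,\\
0 & \frac34\leq\rho\leq1,
\end{cases}
\end{equation}
where $H_4$ is the quaternary entropy function and $f$ is given
in~\eqref{eq:f} below. Elimelech and Schwartz~\cite{ES} then found the
optimal rate for $t=2$ when the code need not be linear. Recently, Li,
Shangguan, and Wei~\cite{LSW} found it for all $t$ and $q$, with or
without linearity. In particular, they proved that
$\kappa_t(\rho,q)=1-H_{q^t}(\rho)$ for $\rho\leq 1-q^{-t}$, which
matches the ball-covering lower bound.

The two proofs for linear codes follow the same plan. A second-moment
argument shows that a random code covers most of the space, and the
code is then augmented repeatedly until it covers everything. Most of
the work lies in the variance. In~\cite{EFS} it is bounded by a case
analysis of pairs of codewords and two entropy maximizations.
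In~\cite{LSW} the ball is first replaced by a balanced type class. The
pairs in this class that have a prescribed difference on a set of rows
are then counted using the method of types and Shearer's inequality.

Our purpose is to prove the same rate bounds without this machinery.
The proof has two steps:
\begin{enumerate}
\item
We show that it suffices to find one code to which the \emph{average}
distance is small. This step replaces the repeated augmentation.
\item
We bound the covered fraction of the space from below by a weighted
count of cosets, and apply Jensen's inequality to each term. Only a
first moment has to be estimated, and only at typical error matrices.
This step replaces the variance, the type classes, and the counting of
pairs. Even the volume of a ball is not needed.
\end{enumerate}
Together they give the optimal upper bound for all $t$ and $q$, and a
polynomial identity shows that it implies~\eqref{eq:efs}. A separate
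short argument recovers the additional conclusion of~\cite{EFS} that
almost all codes attain the bound, here at the optimal rate.

Both steps adapt known devices. The first is the extended direct sum of
Graham and Sloane~\cite{GS}, who used it for $t=1$. The term-by-term
use of Jensen's inequality is the idea behind de~Caen's bound on the
probability of a union~\cite{deCaen}. With likelihood weights it
appears in the one-shot coding method of Yassaee, Aref, and
Gohari~\cite{YAG}. We share with~\cite{LSW} the distribution of an
error column and the entropy inequality of Lemma~\ref{lem:entropy},
which is a case of Han's inequality~\cite{Han}. Everything we need from
these sources is proved below.

Section~\ref{sec:prelim} fixes the notation. The first step is carried
out in Section~\ref{sec:average}. The second step and the resulting
bounds are in Section~\ref{sec:bounds}. Section~\ref{sec:conc}
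discusses the limits of the method.

\section{Preliminaries}
\label{sec:prelim}

Throughout, a prime power $q$ and an integer $t\geq1$ are fixed.
Following~\cite{EFS}, vectors are overlined and matrices are bold or
upper-case. An $[n,k]$ code is a $k$-dimensional subspace
$C\subseteq\F_q^n$, and $C^t\subseteq\F_q^{t\times n}$ is the space of
matrices all of whose rows lie in $C$. Note that $C^t$ has $q^{t(n-k)}$
cosets.

Let $\wt^{(t)}(\bv)$ be the number of non-zero columns of
$\bv\in\F_q^{t\times n}$, and put
\begin{align*}
d^{(t)}(\bv,C^t)&\eqdef\min_{\bc\in C^t}\wt^{(t)}(\bv-\bc),\\
R_t(C)&\eqdef\max_{\bv\in\F_q^{t\times n}}d^{(t)}(\bv,C^t).
\end{align*}
This is the geometric definition of $R_t$ in~\cite{EFS}. We write
$k_t(n,r,q)$ for the least $k$ such that some $[n,k]$ code has
$R_t(C)\leq r$, and
\[
\kappa_t(\rho,q)\eqdef\liminf_{n\to\infty}\frac{k_t(n,\rho n,q)}{n}.
\]

For an integer $Q\geq2$, the $Q$-ary entropy function is
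\[
H_Q(x)\eqdef x\log_Q\frac{Q-1}{x}+(1-x)\log_Q\frac{1}{1-x}.
\]
The rate we aim for is the continuous function
\[
\kappa^*_t(\rho,q)\eqdef
\begin{cases}
1-H_{q^t}(\rho) & 0\leq\rho<1-q^{-t},\\
0 & 1-q^{-t}\leq\rho\leq1.
\end{cases}
\]
The Shannon entropy of a random variable, in base $q$, is denoted by
$\Ent(\cdot)$.

\section{The Average Covering Radius}
\label{sec:average}

We begin by replacing the maximum in the definition of $R_t$ with a
mean.

\begin{definition}
The \emph{$t$-th average covering radius} of an $[n,k]$ code $C$ is
\[
\Rav_t(C)\eqdef\frac{1}{q^{tn}}\sum_{\bv\in\F_q^{t\times n}}
d^{(t)}(\bv,C^t).
\]
\end{definition}

Asymptotically, nothing is lost by this change. The idea, from
\cite{GS}, is to take many copies of $C$ and allow one shift that is
common to all of them.

\begin{lemma}
\label{lem:average}
If some $[n,k]$ code $C$ has $\Rav_t(C)\leq\rho n$, then for all
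$N\geq n$,
\[
k_t(N,\rho N,q)\leq\frac{k}{n}N+2n.
\]
\end{lemma}
\begin{IEEEproof}
Write $N=Ln+b$ with $0\leq b<n$. Let $D\subseteq\F_q^N$ consist of the
words
\[
(\oc_1+\ox,\dots,\oc_L+\ox,\oy),\qquad
\oc_i\in C,\ \ox\in\F_q^n,\ \oy\in\F_q^b.
\]
This is a linear code of dimension at most $Lk+2n$. Split any
$\bv\in\F_q^{t\times N}$ into the corresponding blocks
$(\bv_1,\dots,\bv_L,\by)$. For every $\bx\in\F_q^{t\times n}$,
\[
d^{(t)}(\bv,D^t)\leq\sum_{i=1}^L d^{(t)}(\bv_i-\bx,C^t).
\]
The mean of the right-hand side over $\bx$ is $L\cdot\Rav_t(C)$. Hence
$R_t(D)\leq\rho N$.
\end{IEEEproof}

\section{Bounds}
\label{sec:bounds}

We now show that most matrices are close to a random code, and combine
this with Lemma~\ref{lem:average} to obtain Theorem~\ref{th:main}. We
then deduce~\eqref{eq:efs}. The last subsection, on almost all codes,
is not needed for either result.

\subsection{Upper Bounding the General Case}

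Fix $0<p<1$. Let $\oz\in\F_q^t$, with entries $z_1,\dots,z_t$, be a
random column that is zero with probability $1-p$ and is otherwise
uniform among the non-zero columns. Its distribution is invariant under
$\gl(t,q)$, and $\Ent(\oz)=tH_{q^t}(p)$.

\begin{lemma}
\label{lem:entropy}
If $A\in\F_q^{j\times t}$ has rank $j$, then
$\Ent(A\oz)\geq jH_{q^t}(p)$.
\end{lemma}
\begin{IEEEproof}
By invariance, $A\oz$ is distributed as $(z_1,\dots,z_j)$, and
\begin{align*}
\Ent(z_{i+1}\mid z_1,\dots,z_i)&\leq\Ent(z_{i+1}\mid z_2,\dots,z_i)\\
&=\Ent(z_i\mid z_1,\dots,z_{i-1}).
\end{align*}
So the $t$ terms in the chain rule for $\Ent(\oz)$ are non-increasing,
and the first $j$ of them sum to at least $\frac{j}{t}\Ent(\oz)$.
\end{IEEEproof}

For a code $C$ of length $n$, let $\gamma_\theta(C)$ be the fraction of
matrices $\bv\in\F_q^{t\times n}$ with $d^{(t)}(\bv,C^t)\leq\theta n$.

\begin{proposition}
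\label{prop:most}
Let $p<\theta\leq1$ and $1-H_{q^t}(p)<\kappa<1$. If $C$ is drawn
uniformly from all $[n,k]$ codes, with $k=\lfloor\kappa n\rfloor$, then
$\E[\gamma_\theta(C)]\to1$ as $n\to\infty$.
\end{proposition}
\begin{IEEEproof}
Put $m\eqdef n-k$, and take $n$ large enough that $k\geq t$. Let
$\bz\in\F_q^{t\times n}$ have independent columns distributed as $\oz$.
Denote its distribution, which is positive everywhere, by $\mu$. Let
$B$ be the set of matrices $\be$ with $\wt^{(t)}(\be)\leq\theta n$.

Of the $q^{tm}$ cosets of $C^t$, the fraction that meet $B$ is
$\gamma_\theta(C)$. The ratios $\mu(\be)/\mu(\be+C^t)$ sum to $1$ over
each coset, so
\[
\gamma_\theta(C)\geq\sum_{\be\in B}
\frac{\mu(\be)}{q^{tm}\mu(\be+C^t)}.
\]
Let $\phi(\be)\eqdef q^{tm}\E[\mu(\be+C^t)]$ be the mean of the
denominator over $C$. Jensen's inequality for $x\mapsto1/x$, applied to
each term, gives
\begin{equation}
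\label{eq:jensen}
\E[\gamma_\theta(C)]\geq\sum_{\be\in B}\frac{\mu(\be)}{\phi(\be)}.
\end{equation}

We next bound $\phi$. A fixed matrix of rank $d$ lies in $C^t$ exactly
when a basis of its row space lies in $C$. This has probability
\[
\prod_{i=0}^{d-1}\frac{q^k-q^i}{q^n-q^i}\leq q^{-md}.
\]
Moreover, if $\bv-\be$ has rank $t-j$ with $j\geq1$, then $A\bv=A\be$
for some $A\in\F_q^{j\times t}$ of rank $j$. Writing $\mu_A$ for the
distribution of $A\bz$, we get
\begin{align}
\phi(\be)&\leq\sum_{\bv\in\F_q^{t\times n}}
\mu(\bv)\,q^{m(t-\rank(\bv-\be))}\nonumber\\
&\leq1+\sum_{j=1}^t\
\sum_{\substack{A\in\F_q^{j\times t}\\ \rank(A)=j}}
q^{mj}\mu_A(A\be).\label{eq:phi}
\end{align}

Finally, we evaluate~\eqref{eq:phi} at $\be=\bz$. The columns of $A\bz$
are independent copies of $A\oz$. By the weak law of large numbers and
Lemma~\ref{lem:entropy},
\[
-\frac1n\log_q\mu_A(A\bz)\longrightarrow\Ent(A\oz)\geq jH_{q^t}(p)
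\]
in probability. Since $m/n\to1-\kappa<H_{q^t}(p)$, each term
$q^{mj}\mu_A(A\bz)$ tends to $0$ in probability, and the number of
terms does not depend on $n$. Since $p<\theta$, the same law gives
$\Prob[\bz\in B]\to1$. Thus, for every $\varepsilon>0$,
\eqref{eq:jensen} yields
\[
\E[\gamma_\theta(C)]\geq
\frac{\Prob[\bz\in B,\ \phi(\bz)\leq1+\varepsilon]}{1+\varepsilon}
\longrightarrow\frac{1}{1+\varepsilon},
\]
and the claim follows.
\end{IEEEproof}

\begin{theorem}
\label{th:main}
For every prime power $q$, every $t\geq1$, and every $0<\rho\leq1$,
\[
\kappa_t(\rho,q)\leq\limsup_{N\to\infty}\frac{k_t(N,\rho N,q)}{N}
\leq\kappa^*_t(\rho,q).
\]
\end{theorem}
\begin{IEEEproof}
Let $\kappa^*_t(\rho,q)<\kappa<1$. By continuity, there are
$0<p<\theta<\rho$ with $1-H_{q^t}(p)<\kappa$.
Proposition~\ref{prop:most} provides a code $C$, of some length $n$ and
of rate at most $\kappa$, with $1-\gamma_\theta(C)\leq\rho-\theta$. No
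distance exceeds $n$, so
\[
\Rav_t(C)\leq\theta n+(1-\gamma_\theta(C))n\leq\rho n.
\]
By Lemma~\ref{lem:average}, the upper limit is at most $\kappa$. Now
let $\kappa$ decrease to $\kappa^*_t(\rho,q)$.
\end{IEEEproof}

\begin{remark}
A second-moment argument amounts to averaging the denominator
in~\eqref{eq:jensen} over $\be$ as well as over $C$. That average can
be dominated by rare matrices, such as those with a zero row. This is
the obstruction that~\cite{LSW} removes by passing to a type class.
In~\eqref{eq:jensen}, a rare matrix affects only its own term, which is
non-negative and can be dropped.
\end{remark}

\subsection{The Binary Case with $t=2$}

To obtain~\eqref{eq:efs}, it remains to compare two explicit functions.
For $0<\rho<\frac34$, the function $f$ of~\cite{EFS} is
\begin{equation}
\label{eq:f}
f(\rho)=H_2(s)+2s+2(1-s)H_2\left(\frac{\rho-s}{1-s}\right),
\end{equation}
where
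\[
s\eqdef\frac{1+8\rho-\sqrt{1+16\rho-16\rho^2}}{10}
\]
is the only root of $4(\rho-s)^2=s(1-s)$ that is smaller than
$\rho$.\footnote{In~\cite{EFS}, $f$ is first defined as a maximum and
then evaluated as~\eqref{eq:f}. We do not depend on that evaluation:
\eqref{eq:f} is the value at a feasible point, and we only need a lower
bound on $f$.} The following inequality is asserted in~\cite{EFS}
without details, so we include a proof.

\begin{lemma}
\label{lem:compare}
For $0<\rho<\frac34$ we have $f(\rho)>3H_4(\rho)$.
\end{lemma}
\begin{IEEEproof}
By continuity, there is $0<x<1$ such that
\[
\rho=\frac{x+5x^2}{M},\qquad M\eqdef1+2x+5x^2.
\]
Then $s=4x^2/M$, since this value gives $1-s=(1+x)^2/M$ and
$\rho-s=x(1+x)/M>0$, and so solves the quadratic equation. Substituting
in~\eqref{eq:f},
\[
f(\rho)=\log_2M-2\rho\log_2x.
\]
For any $\lambda>0$, concavity of the logarithm gives
\begin{align*}
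2H_4(\rho)+\rho\log_2\lambda
&=\rho\log_2\frac{3\lambda}{\rho}+(1-\rho)\log_2\frac{1}{1-\rho}\\
&\leq\log_2(1+3\lambda).
\end{align*}
Write $x=y^3$ and take $\lambda=y^4$. The multiples of $\rho\log_2y$
cancel, leaving
\[
2f(\rho)-6H_4(\rho)\geq\log_2\frac{(1+2y^3+5y^6)^2}{(1+3y^4)^3}.
\]
The numerator minus the denominator equals
\[
y^3(1-y)^3(4+3y-3y^2+12y^4+6y^5+2y^6),
\]
which is positive for $0<y<1$.
\end{IEEEproof}

\begin{theorem}[{\cite[Theorem 22]{EFS}}]
\label{th:efs}
The bound~\eqref{eq:efs} holds for all $0<\rho\leq1$.
\end{theorem}
\begin{IEEEproof}
Apply Theorem~\ref{th:main} with $q=t=2$. For $\rho\geq\frac34$ it
gives $\kappa_2(\rho,2)=0$. For $\rho<\frac34$ it gives
\[
\kappa_2(\rho,2)\leq1-H_4(\rho)<1-(4H_4(\rho)-f(\rho)),
\]
where the second inequality is Lemma~\ref{lem:compare}.
\end{IEEEproof}

\subsection{Almost All Codes}

The codes of Lemma~\ref{lem:average} have a special structure. To treat
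random codes, we combine Proposition~\ref{prop:most} with the classical
augmentation step~\cite{CF,CHLL}, which is also used
in~\cite{EFS,LSW}. A fractional moment controls all the rounds at once.

\begin{proposition}
\label{prop:almostall}
Let $0<\rho\leq1$ and $\kappa^*_t(\rho,q)<\kappa<1$. The fraction of
$[n,\lfloor\kappa n\rfloor]$ codes $C$ with $R_t(C)\leq\rho n$ tends to
$1$ as $n\to\infty$.
\end{proposition}
\begin{IEEEproof}
Choose $0<p<\rho$ and $\kappa_0$ with $1-H_{q^t}(p)<\kappa_0<\kappa$.
Let $C_0$ be a uniformly random $[n,\lfloor\kappa_0n\rfloor]$ code. Let
$C_{i+1}$ be spanned by $C_i$ and the rows of an independent uniform
matrix $\bx_i\in\F_q^{t\times n}$. Put $u_i\eqdef1-\gamma_\rho(C_i)$.
By Proposition~\ref{prop:most}, $\E[u_0]\to0$.

If $\bv$ is farther than $\rho n$ from $C_{i+1}^t$, then both $\bv$ and
$\bv-\bx_i$ are farther than $\rho n$ from $C_i^t$. Hence
$\E[u_{i+1}\mid C_i]\leq u_i^2$, and by Jensen's inequality
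$\E[u_i^{1/2^i}]$ is non-increasing in $i$. Take
$\ell\eqdef\lceil\log_2n\rceil$. If $u_\ell\neq0$, then
$u_\ell\geq q^{-tn}$, and so $u_\ell^{1/2^\ell}\geq q^{-t}$. Markov's
inequality now gives
\[
\Prob[R_t(C_\ell)>\rho n]\leq q^t\E[u_0]\longrightarrow0.
\]

For large $n$ we have
$\dim C_\ell\leq\kappa_0n+t\ell\leq\lfloor\kappa n\rfloor$. Draw $C$
uniformly from the $[n,\lfloor\kappa n\rfloor]$ codes containing
$C_\ell$. Then $R_t(C)\leq R_t(C_\ell)$. The distribution of $C$ is
invariant under $\gl(n,q)$, and is therefore uniform.
\end{IEEEproof}

The same holds for a uniformly random $k\times n$ generator matrix with
$k=\lfloor\kappa n\rfloor$, which is the model used in~\cite{EFS}. Such
a matrix has full rank with probability at least $1-q^{k-n}$, and given
this event its row space is a uniformly random $[n,k]$ code.

\section{Conclusion}
\label{sec:conc}

We derived the bound $\kappa_t(\rho,q)\leq\kappa^*_t(\rho,q)$, and with
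it the main theorem of~\cite{EFS}, from a weighted count of cosets and
an average over a common shift. By the ball-covering
bound~\cite[Proposition 12]{EFS}, this rate cannot be improved. In
database terms, a binary server that reads at most half of its storage
for each pair of queries needs an asymptotic overhead of
$1-H_4(\frac12)\approx0.104$, whereas~\eqref{eq:efs} guarantees about
$0.109$.

The longer argument of~\cite{LSW} gives finer information at finite
length. For rational $0<\rho<1-q^{-t}$ it yields dimension at most
$n(1-H_{q^t}(\rho))+O(\log n)$, while our error term is only $o(n)$. We
have also kept $t$ and $q$ fixed, so that the number of terms
in~\eqref{eq:phi} is constant. It would be interesting to know how fast
$t$ may grow with $n$ before~\eqref{eq:jensen} ceases to give the
optimal rate.

\end{document}
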